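\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=1.2in,right=1.2in,top=1.3in,bottom=1.3in]{geometry}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathcal{T}^N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the band structure]{A short proof of the band structure \\ of a spatial random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weight each permutation of a $d$-dimensional lattice box of side $N$ by $e^{-\beta H}$, where $H$ is the sum of the distances that the sites are moved. Fyodorov and Muirhead proved that for small $\beta$ the mean displacement has order $\min\{1/\beta,N\}$, and for $d=1$ they found the constants and rates of convergence. We give a short, self-contained proof of these theorems, which yields the constants and rates in every dimension.

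All regimes are treated with one pair of elementary inequalities for the permanent of a positive semidefinite matrix. No large deviation theory, transfer operator or calculus of variations is needed.
\end{abstract}
\maketitle

\section{Introduction}

In a \textit{spatial random permutation} the objects being permuted are points in space, and long jumps are penalised. A first question about such a model is how far a typical point moves, or in other words how wide a \textit{band} around the diagonal is occupied by the graph of the permutation. Fyodorov and Muirhead \cite{FM21} answered this question when the points form a lattice box and the penalty is the Euclidean length of the jump. The purpose of this paper is to give a simpler proof of their results.

\smallskip
We first define the model. Fix $d\ge1$, let $\T:=\{1,\dots,N\}^d$, and write $n:=N^d$ for the number of sites. At inverse temperature $\beta\ge0$, a permutation $\pi$ of $\T$ has probability
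\[ P^N_\beta(\pi):=\frac{e^{-\beta H^N(\pi)}}{Z^N_\beta},\qquad H^N(\pi):=\sum_{x\in\T}|x-\pi(x)|, \]
where $|\cdot|$ is the Euclidean norm and the normalising constant $Z^N_\beta$ is the \textit{partition function}. With $E$ denoting expectation under $P^N_\beta$, the \textit{mean displacement per site} is
\[ D^N_\beta:=\frac1n\,E[H^N(\pi)] . \]
We allow $\beta$ to depend on $N$. The notation $a\ll b$ means $a/b\to0$, and $a=\Theta(b)$ means that $a/b$ is eventually bounded away from zero and infinity. We write $Q:=[0,1]^d$.

\smallskip
The first theorem holds in every dimension:

\begin{theorem}[Band structure in all dimensions]
\label{t:main1}
Let $d\ge1$. There is a smooth non-increasing function $f^d:[0,\infty)\to(0,\infty)$ such that, as $N\to\infty$,
\[ D^N_\beta=\begin{cases}
d/\beta\times\big(1+O(\beta^{1/2})+O((\beta N)^{-1/2})\big), & \text{if } 1/N\ll\beta\ll1,\\
Nf^d(c)\times(1+o(1)), & \text{if } \beta N\to c\in[0,\infty),\\
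\Theta(N), & \text{if } \beta=O(1/N).
\end{cases}\]
Moreover $f^d(0)=\int_{Q^2}|s-t|\,ds\,dt$, and $f^d(c)=d/c+O(c^{-3/2})$ as $c\to\infty$.
\end{theorem}

For $d=1$ we thus have $f^1(0)=1/3$, and the other values of $f^1$ are determined by an ODE:

\begin{theorem}[The crossover function in dimension one]
\label{t:main2}
For each $c>0$, the boundary value problem
\begin{equation}
\label{e:ode}
\ddot y=-\frac{2}{cy}+y,\qquad \dot y(0)=y(0)=y(c)=-\dot y(c)
\end{equation}
has exactly one positive solution $h_c$ on $[0,c]$. This solution is analytic, and
\begin{equation}
\label{e:frep}
f^1(c)=-\frac{d}{dc}\left(-h_c(0)^2+\int_0^c\Big[\frac2c\log h_c(s)-\frac12\big(h_c(s)+\dot h_c(s)\big)^2\Big]ds\right).
\end{equation}
\end{theorem}

\begin{remark}
Following \cite{FM21}, we call the regimes $1/N\ll\beta\ll1$, $\beta N\to c>0$ and $\beta N\to0$ \textit{subcritical}, \textit{critical} and \textit{supercritical}. Here the last of these is treated as the case $c=0$ of the second. A solution of \eqref{e:ode} cannot vanish, so the only other solution is $-h_c$.
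\end{remark}

\begin{remark}
Together, the two theorems contain Theorems 1.1 and 1.2 of \cite{FM21}. For $d\ge2$ they say more. The subcritical result in \cite{FM21} is $D^N_\beta=\Theta(1/\beta)$, the critical limit is obtained there for $\beta=c/N$ with $c$ outside a countable set, and the smoothness of $f^d$ and the supercritical constant are left open \cite[Remarks 1.4 and 1.5]{FM21}.
\end{remark}

\subsection{Connections to earlier work}

The closest work is \cite{FM21}, and we take two ideas from it. One is that $Z^N_\beta$ is the permanent of a covariance matrix, and hence a Gaussian moment by a formula of Reed \cite{R62}. The other is that $D^N_\beta$ can be recovered from $\log Z^N_\beta$ by convexity. In \cite{FM21} the Gaussian moment is then estimated by three separate methods: spectral analysis of a transfer operator (subcritical, $d=1$), large deviations for Gaussian fields followed by the study of a variational problem (critical), and a persistence bound (subcritical, general $d$). We replace all three by Proposition \ref{p:perm} below.

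\smallskip
Neither of the two inequalities in that proposition is new. The lower bound is the Cauchy--Schwarz argument by which Marcus and Newman \cite{MN62} proved van der Waerden's conjecture for positive semidefinite matrices; see also \cite{MM65}. The upper bound was found by Chakhmakhchyan, Cerf and Garc\'ia-Patr\'on \cite[Appendix B]{CCG17} in work inspired by quantum optics, and other spectral upper bounds can be found in \cite{HN26}. We include the proofs, which take a few lines. Our contribution is to show that for this model the two bounds match to the required precision in every regime. In the subcritical regime this rests on the determinant bound in Lemma \ref{l:det}.

\smallskip
For $d=1$ the critical limit was first obtained by Mukherjee \cite{M16}, from a large deviation principle for permutations, and it is suggested in \cite{FM21} that his method may extend to $d\ge2$. Finer asymptotics for such partition functions were conjectured by Pal \cite{P24}; see \cite{T26,DLP26} for recent results. Estimating a permanent by first rescaling the matrix to be doubly stochastic is also a well-established idea \cite{LSW00,BIP16,BN17}. It is usually combined with the van der Waerden and Br\'egman inequalities, neither of which we need. For rows with about $w$ comparable entries those two inequalities leave a gap of order $(\log w)/w$ per site in the logarithm of the permanent. With $w=1/\beta$ this misses, by a logarithm, the precision that we use to get the rate in Theorem \ref{t:main1} for $d=1$.

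\smallskip
The cycles of the one-dimensional model, which we do not consider, have been studied by Zhong \cite{Z23} and by Drogin and Hern\'andez \cite{DH26}.

\subsection{Overview of the proof: Permanents, determinants and scaling}

Define the free energy $F_N(\beta):=n^{-1}\log Z^N_\beta$. Differentiating gives
\begin{equation}
\label{e:deriv}
F_N'(\beta)=-D^N_\beta\qquad\text{and}\qquad F_N''(\beta)=n^{-1}\operatorname{Var}(H^N)\ge0 ,
\end{equation}
so $F_N$ is convex and $D^N_\beta$ is non-increasing in $\beta$. Recalling that $\perm(A):=\sum_\pi\prod_xA_{x,\pi(x)}$, we have
\[ Z^N_\beta=\perm(A^N_\beta),\qquad A^N_\beta:=\big(e^{-\beta|x-y|}\big)_{x,y\in\T}. \]
The matrix $A^N_\beta$ is positive semidefinite, because $e^{-|x|}$ is the characteristic function of the standard Cauchy distribution on $\mathbb R^d$. Our tool for estimating its permanent is the following:

\begin{proposition}[Two-sided bound on the permanent]
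\label{p:perm}
Let $B$ be a symmetric positive semidefinite $n\times n$ matrix with non-negative entries and row sums $r_1,\dots,r_n<1$. Then
\[ \prod_{i=1}^n r_i^2\;\le\;e^n\perm(B)\;\le\;\frac1{\det(I-B)} . \]
\end{proposition}

Multiplying a row or column by a constant multiplies the permanent by the same constant. We may therefore rescale $A^N_\beta$ symmetrically so that most row sums are just below $1$, and we shall see that both bounds are then $e^{o(n)}$. In the subcritical regime it is enough to divide $A^N_\beta$ by a constant. In the critical regime the scaling varies across the box. With $\kappa_d:=\int_{\mathbb R^d}e^{-|s|}\,ds$, and with $g^d$ as defined in \eqref{e:fg} below, the outcome is:

\begin{theorem}[Asymptotics for the free energy]
\label{t:part}
Let $d\ge1$. Uniformly over $1/N\le\beta\le1$,
\begin{equation}
\label{e:sub}
F_N(\beta)=\log(\kappa_d/\beta^d)-1+O(\beta)+O(1/(\beta N)).
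\end{equation}
For each fixed $c>0$, as $N\to\infty$,
\begin{equation}
\label{e:crit}
F_N(c/N)=\log n-1+g^d(c)+o(1).
\end{equation}
\end{theorem}

\subsection{The scaling equation}

The scaling for the critical regime is given by the solution of
\begin{equation}
\label{e:scale}
u(s)=\int_Q\frac{e^{-c|s-t|}}{u(t)}\,dt,\qquad s\in Q,
\end{equation}
which is the symmetric form of the \textit{Schr\"odinger system} of entropic optimal transport.

\begin{proposition}
\label{p:scale}
For each $c\in\mathbb R$, equation \eqref{e:scale} has exactly one positive continuous solution $u_c$. The functions
\begin{equation}
\label{e:fg}
g^d(c):=2\int_Q\log u_c(s)\,ds\qquad\text{and}\qquad f^d(c):=\int_{Q^2}|s-t|\,\frac{e^{-c|s-t|}}{u_c(s)u_c(t)}\,ds\,dt
\end{equation}
are smooth on $\mathbb R$, and $(g^d)'=-f^d$.
\end{proposition}

This $f^d$ is the function in Theorem \ref{t:main1}. It is clearly positive, and it has the stated value at $c=0$ because $u_0\equiv1$.

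\subsection{Questions and discussion}

The argument leaves two natural questions unanswered.
\begin{enumerate}
\item The square roots in Theorem \ref{t:main1} appear only when we pass from $F_N$ to its derivative. Is the relative error in fact $O(\beta)+O(1/(\beta N))$?
\item What should replace Proposition \ref{p:perm} for jump weights that are not positive definite? The upper bound fails without this hypothesis, as one sees by taking $B$ to be $\frac12$ times the matrix of a long cycle.
\end{enumerate}

\subsection{Outline of the rest of the paper}

Section \ref{s:perm} proves Proposition \ref{p:perm}. Section \ref{s:sub} applies it to obtain \eqref{e:sub}. Section \ref{s:crit} solves the scaling equation, obtains \eqref{e:crit}, and derives the ODE. Theorems \ref{t:main1} and \ref{t:main2} are deduced in Section \ref{s:final}.

\section{Bounds on the permanent: Gaussian moments}
\label{s:perm}

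In this section we prove Proposition \ref{p:perm}, starting with the complex Wick formula of \cite{R62}. Let $\zeta_1,\dots,\zeta_n$ be independent standard complex Gaussians, so that $|\zeta_k|^2$ is exponential with mean $1$ and $\mathbb E[e^{a\zeta_k+b\bar\zeta_k}]=e^{ab}$. If $X_1,\dots,X_n,Y_1,\dots,Y_n$ are linear combinations of the $\zeta_k$, it follows that
\[ \mathbb E\Big[\exp\Big(\sum_is_iX_i+\sum_jt_j\bar Y_j\Big)\Big]=\exp\Big(\sum_{i,j}s_it_j\,\mathbb E[X_i\bar Y_j]\Big). \]
Comparing the coefficients of $s_1\cdots s_nt_1\cdots t_n$ gives
\begin{equation}
\label{e:wick}
\mathbb E[X_1\cdots X_n\,\bar Y_1\cdots\bar Y_n]=\perm\big((\mathbb E[X_i\bar Y_j])_{i,j}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:perm}]
Write $B=V\Lambda V^{\mathsf T}$ with $V$ orthogonal and $\Lambda=\operatorname{diag}(\lambda_k)$. The eigenvalues satisfy $0\le\lambda_k\le\max_ir_i<1$. The vector $X:=V\Lambda^{1/2}\zeta$ has $\mathbb E[X_i\bar X_j]=B_{ij}$ and $\sum_i|X_i|^2=\sum_k\lambda_k|\zeta_k|^2$. By \eqref{e:wick} and the inequality $et\le e^t$,
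\[ e^n\perm(B)=\mathbb E\Big[\prod_ie|X_i|^2\Big]\le\mathbb E\Big[\exp\Big(\sum_k\lambda_k|\zeta_k|^2\Big)\Big]=\prod_k\frac1{1-\lambda_k}, \]
which is the upper bound.

For the lower bound let $S:=\sum_iX_i$, so that $\mathbb E[X_i\bar S]=r_i$ and $\mathbb E[|S|^2]=\sum_ir_i\le n$. By \eqref{e:wick},
\[ \mathbb E[X_1\cdots X_n\,\bar S^n]=n!\prod_ir_i\qquad\text{and}\qquad\mathbb E[|S|^{2n}]\le n!\,n^n . \]
The Cauchy--Schwarz inequality now gives $(n!\prod_ir_i)^2\le\perm(B)\,n!\,n^n$. Since $n^n/n!\le e^n$, the result follows.
\end{proof}

\section{The subcritical regime: Random walk estimates}
\label{s:sub}

In this section we prove \eqref{e:sub}. Throughout, $1/N\le\beta\le1$, and constants depend only on $d$. On the unit cube centred at $z$ the norm differs from $|z|$ by at most $\sqrt d/2$, and so
\begin{equation}
\label{e:R}
R_\beta:=\sum_{z\in\mathbb Z^d}e^{-\beta|z|}=e^{O(\beta)}\int_{\mathbb R^d}e^{-\beta|s|}\,ds=e^{O(\beta)}\,\kappa_d/\beta^d .
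\end{equation}
Let $p(z):=e^{-\beta|z|}/R_\beta$, a probability distribution on $\mathbb Z^d$. We apply Proposition \ref{p:perm} to $B:=A^N_\beta/R_\beta$. This is the transition matrix of the random walk with step distribution $p$, killed on leaving $\T$, and its row sums $r_x$ are less than $1$. We need one lemma for each side of the bound.

\begin{lemma}
\label{l:det}
We have $\det(I-B)\ge e^{-\beta n}$.
\end{lemma}

The proof begins with the factorisation of the determinant into escape probabilities, which is familiar from loop-erased random walk (see \cite[Chapter 9]{LL10}).

\begin{proof}
Order $\mathbb Z^d$ lexicographically. Fix $x\in\T$, let $U:=\{y\in\T:y<x\}$, and write $B_U$ for the submatrix of $B$ indexed by $U$. Start the unkilled walk $(W_j)$ at $W_0=x$ and let $\tau:=\min\{j\ge1:W_j\notin U\}$. By the Schur complement formula and the expansion $(I-B_U)^{-1}=\sum_{j\ge0}B_U^j$,
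\begin{equation}
\label{e:schur}
\frac{\det(I-B_{U\cup\{x\}})}{\det(I-B_U)}=1-B_{xx}-\sum_{j\ge0}\sum_{y,z\in U}B_{xy}(B_U^j)_{yz}B_{zx}=1-\mathbb P(W_\tau=x),
\end{equation}
where the empty determinant is $1$.

Let $e_1:=(1,0,\dots,0)$, and note that $x+ke_1\notin U$ for every integer $k\ge0$. Take a path $(W_0,\dots,W_\tau)$ ending at $x$, and redirect its last step to $x+ke_1$. This operation is injective, and by the triangle inequality it multiplies the probability of the path by at least $e^{-\beta k}$. Hence
\[ 1\ge\sum_{k\ge0}\mathbb P(W_\tau=x+ke_1)\ge\frac{\mathbb P(W_\tau=x)}{1-e^{-\beta}} . \]
So the ratio in \eqref{e:schur} is at least $e^{-\beta}$. The product of these ratios over $x\in\T$ is $\det(I-B)$.
\end{proof}

\begin{lemma}
\label{l:rows}
We have $n^{-1}\sum_{x\in\T}\log(1/r_x)=O(1/(\beta N))$.
\end{lemma}

\begin{proof}
Each $x$ lies in a sub-box of $\T$ with $\lceil1/\beta\rceil$ sites per side, and this sub-box has diameter at most $\sqrt d/\beta$. Hence $r_x\ge e^{-\sqrt d}\beta^{-d}/R_\beta$, which is bounded away from zero by \eqref{e:R}, and so $\log(1/r_x)=O(1-r_x)$.

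For each $z\in\mathbb Z^d$, the proportion of sites $x\in\T$ with $x+z\notin\T$ is at most $d|z|/N$. Using $|z|\le(2/\beta)e^{\beta|z|/2}$ and then \eqref{e:R},
\[ \frac1n\sum_{x\in\T}(1-r_x)\le\frac dN\sum_{z\in\mathbb Z^d}|z|\,p(z)\le\frac{2d}{\beta N}\cdot\frac{R_{\beta/2}}{R_\beta}=O(1/(\beta N)).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:part}, subcritical regime]
Since $Z^N_\beta=R_\beta^n\perm(B)$, Proposition \ref{p:perm} and the two lemmas give
\[ -O(1/(\beta N))\le F_N(\beta)-\log R_\beta+1\le\beta . \]
Together with \eqref{e:R}, this is \eqref{e:sub}.
\end{proof}

\section{The critical regime: Matrix scaling and the ODE}
\label{s:crit}

In this section we prove \eqref{e:crit}, first taking Proposition \ref{p:scale} for granted. We then prove that proposition, and show that for $d=1$ the scaling equation is equivalent to \eqref{e:ode}.

\subsection{The limit of the free energy}

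\begin{proof}[Proof of Theorem \ref{t:part}, critical regime]
Fix $c>0$ and $\theta\in(0,1)$, and consider the positive semidefinite matrix
\[ B_{xy}:=\frac\theta n\cdot\frac{e^{-c|x-y|/N}}{u_c(x/N)\,u_c(y/N)},\qquad x,y\in\T. \]
Its row sums are Riemann sums. By \eqref{e:scale} and uniform continuity they tend to $\theta$, uniformly in $x$. For large $N$ the row sums, and hence the eigenvalues $\lambda_k$, are therefore at most $(1+\theta)/2$. As $\tr B\le\max_Qu_c^{-2}$,
\[ -\log\det(I-B)\le\sum_k\frac{\lambda_k}{1-\lambda_k}\le\frac{2\tr B}{1-\theta}=O(1). \]
Proposition \ref{p:perm} thus gives
\[ 2\log\theta+o(1)\le1+\frac1n\log\perm(B)\le o(1). \]
On the other hand, taking the scaling factors out of the permanent,
\[ \frac1n\log\perm(B)=F_N(c/N)+\log\theta-\log n-\frac2n\sum_{x\in\T}\log u_c(x/N), \]
where $\frac2n\sum_x\log u_c(x/N)\to g^d(c)$. Hence
\[ \limsup_{N\to\infty}\big|F_N(c/N)-\log n+1-g^d(c)\big|\le\log(1/\theta), \]
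and letting $\theta\to1$ proves \eqref{e:crit}.
\end{proof}

\subsection{Analysis of the scaling equation}

The next proof is a direct version of the standard contraction argument in Hilbert's projective metric \cite{FL89,CGP16}. Smoothness comes from the implicit function theorem, in the spirit of \cite{CL20}.

\begin{proof}[Proof of Proposition \ref{p:scale}]
In terms of $v=\log u\in C(Q)$, equation \eqref{e:scale} reads $v=T_cv$, where
\[ (T_cv)(s):=\log\int_Qe^{-c|s-t|-v(t)}\,dt . \]
The map $(c,v)\mapsto T_cv$ is smooth from $\mathbb R\times C(Q)$ to $C(Q)$, being composed of bounded linear maps, the exponential, and the logarithm on positive functions. Its derivative in $v$ sends $\psi\in C(Q)$ to the function $s\mapsto-\int\psi\,d\mu_s$, where $\mu_s$ is the probability measure on $Q$ with density proportional to $e^{-c|s-t|-v(t)}$.

Since $\big||s-t|-|t|\big|\le\sqrt d$, we have $\mu_s\ge\eta\mu_0$ with $\eta:=e^{-2|c|\sqrt d}$. So each $\mu_s-\eta\mu_0$ is a non-negative measure of mass $1-\eta$. Writing $\osc\psi:=\max\psi-\min\psi$, we deduce that
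\begin{equation}
\label{e:doeblin}
\Big|\int\psi\,d\mu_s-\int\psi\,d\mu_{s'}\Big|\le(1-\eta)\osc\psi,\qquad s,s'\in Q.
\end{equation}

Consider the map $S_cw:=T_cw-(T_cw)(0)$ on the Banach space $\{w\in C(Q):w(0)=0\}$ with norm $\osc$. By \eqref{e:doeblin}, its derivative $DS_c$ has norm at most $1-\eta$ everywhere. Hence $S_c$ is a contraction and has a unique fixed point $w_c$. As $I-DS_c$ is invertible, the implicit function theorem shows that $c\mapsto w_c$ is smooth.

Now write $v=w+a$ with $w(0)=0$ and $a\in\mathbb R$. Then $T_cv=T_cw-a$, so $v=T_cv$ if and only if $T_cw=w+2a$, that is, if and only if $w=w_c$ and $a=\frac12(T_cw_c)(0)$. This proves that $u_c$ exists, is unique, and depends smoothly on $c$ as an element of $C(Q)$. In particular $f^d$ and $g^d$ are smooth.

Finally, by \eqref{e:scale} the function $m_c(s,t):=e^{-c|s-t|}/(u_c(s)u_c(t))$ is a probability density on $Q^2$ with uniform marginals. Differentiating $\int_{Q^2}m_c=1$ in $c$ gives
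\[ 0=\int_{Q^2}\big(|s-t|+\partial_c\log u_c(s)+\partial_c\log u_c(t)\big)\,m_c(s,t)\,ds\,dt=f^d(c)+(g^d)'(c).\qedhere \]
\end{proof}

In dimension one the kernel in \eqref{e:scale} is a Green's function, and this leads to the ODE:

\begin{proposition}
\label{p:ode}
Let $d=1$ and $c>0$. Then $h_c(s):=u_c(s/c)$ is the only positive solution of \eqref{e:ode}. It is analytic, and
\begin{equation}
\label{e:one}
h_c(0)^2+\frac12\int_0^c(h_c+\dot h_c)^2\,ds=1 .
\end{equation}
\end{proposition}

\begin{proof}
For continuous $\psi$, differentiating twice shows that $y(s)=\frac12\int_0^ce^{-|s-t|}\psi(t)\,dt$ solves
\begin{equation}
\label{e:green}
y-\ddot y=\psi,\qquad\dot y(0)=y(0),\qquad\dot y(c)=-y(c).
\end{equation}
It is the only solution, since $ae^s+be^{-s}$ meets the boundary conditions only when $a=b=0$. Thus a positive function $y$ satisfies \eqref{e:green} with $\psi=2/(cy)$ if and only if $s\mapsto y(cs)$ solves \eqref{e:scale}, that is, if and only if $y=h_c$. The remaining condition $h_c(0)=h_c(c)$ in \eqref{e:ode} holds because $u_c(1-s)$ also solves \eqref{e:scale}, and so equals $u_c(s)$. Being a positive solution of an ODE that is analytic on $\{y>0\}$, the function $h_c$ is analytic.

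Write $h=h_c$. The boundary conditions give $\int_0^ch\dot h=0$ and, after integrating by parts, $\int_0^c\dot h^2=-2h(0)^2-\int_0^ch\ddot h$. So the left-hand side of \eqref{e:one} equals $\frac12\int_0^ch(h-\ddot h)$. This is $1$, because $h(h-\ddot h)=2/c$.
\end{proof}

\section{Completing the proofs of the theorems}
\label{s:final}

In this section we pass from $F_N$ to its derivative. By \eqref{e:deriv}, for all $\beta>0$ and $\delta\in(0,1)$,
\begin{equation}
\label{e:convex}
\frac{F_N(\beta)-F_N((1+\delta)\beta)}{\delta}\;\le\;\beta D^N_\beta\;\le\;\frac{F_N((1-\delta)\beta)-F_N(\beta)}{\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main1}]
We already know that $f^d$ is smooth and positive, and has the stated value at $0$.

Suppose that $\varepsilon:=\beta+1/(\beta N)\le1/4$, and take $\delta:=\varepsilon^{1/2}\le1/2$. Then \eqref{e:sub} applies at $\beta$ and at $(1\pm\delta)\beta$, with error $O(\varepsilon)$. Both bounds in \eqref{e:convex} are therefore $d+O(\delta)+O(\varepsilon/\delta)$, and so
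\begin{equation}
\label{e:uniform}
\beta D^N_\beta=d+O(\beta^{1/2})+O((\beta N)^{-1/2}),
\end{equation}
with constants depending only on $d$. This settles the subcritical regime.

Next put $\beta=c/N$ in \eqref{e:convex}, with $c>0$ fixed. Letting $N\to\infty$ with the help of \eqref{e:crit}, and then letting $\delta\to0$, we obtain
\begin{equation}
\label{e:limit}
D^N_{c/N}/N\to-(g^d)'(c)=f^d(c).
\end{equation}
This also holds for $c=0$: each $\pi(x)$ is then uniform on $\T$, so $D^N_0/N$ is a Riemann sum for $\int_{Q^2}|s-t|\,ds\,dt$. The functions $c\mapsto D^N_{c/N}/N$ are non-increasing, and hence so is $f^d$. Since they are monotone and their limit is continuous, the convergence in \eqref{e:limit} is uniform on every interval $[0,C]$. As $f^d\ge f^d(C)>0$ there, this settles both the case $\beta N\to c\in[0,\infty)$ and the case $\beta=O(1/N)$.

Finally, put $\beta=c/N$ in \eqref{e:uniform}, with $c>4$, and let $N\to\infty$. This gives $cf^d(c)=d+O(c^{-1/2})$.
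\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
The claims about $h_c$ are in Proposition \ref{p:ode}. By \eqref{e:fg} we have $g^1(c)=\frac2c\int_0^c\log h_c(s)\,ds$, so by \eqref{e:one} the expression differentiated in \eqref{e:frep} is $g^1(c)-1$. The formula follows from $(g^1)'=-f^1$.
\end{proof}

\end{document}
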